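\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ddim}{ddim}

\title{Dimension Reduction for Clustering with Discrete Centers:\\ A Short Proof via Sensitivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang, Krauthgamer, Sapir, Silwal and Yue [ITCS 2026] proved that a Gaussian map into dimension
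$O_\eps(\ddim+\log k)$ preserves discrete $k$-median and $k$-means, where $\ddim$ is the doubling
dimension of the input. The optimal value grows by a factor of at most $1+\eps$, and every set of
centers either retains a $1-\eps$ fraction of its cost or remains far from optimal.

We give a short, self-contained proof of this theorem in its full generality, for all powers
$z\ge1$ and with a separate set of candidate centers. The proof combines a statement about one data
point and one radius with the classical bound on the total sensitivity of clustering. It replaces
the case analysis of the original proof by Markov's inequality, and it uses no result on continuous
clustering. It also shows that only the candidate centers need to have low doubling dimension.
\end{abstract}

\section{Introduction}\label{sec:intro}

By the Johnson--Lindenstrauss (JL) Lemma~\cite{JL84}, a random linear map into dimension
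$O(\eps^{-2}\log n)$ is likely to preserve the distances among $n$ given points up to factor
$1\pm\eps$. An optimization problem usually depends on these distances only through an aggregate,
and so it may survive a projection into far fewer dimensions.

A central example is $(k,z)$-clustering. Given a finite dataset $P\subset\R^d$ and a set of
candidate centers $Q\subseteq\R^d$, one seeks a set $C\subseteq Q$ of at most $k$ centers that
minimizes
\[
  \cost(P,C):=\sum_{p\in P}\dist(p,C)^z,
  \qquad\text{where}\quad \dist(p,C):=\min_{c\in C}\|p-c\|.
\]
We write $\opt(P,Q)$ for the minimum. The cases $z=1$ and $z=2$ are $k$-median and $k$-means. In the
\emph{continuous} variant $Q=\R^d$, dimension $O(\eps^{-2}\log\frac k\eps)$ preserves the optimum for
constant $z$~\cite{MMR19}. In the \emph{discrete} variant $Q=P$, a Gaussian map may need dimension
$\Omega(\log n)$ already for $k=1$~\cite{CW22}.

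Jiang, Krauthgamer, Sapir, Silwal and Yue~\cite{JKSSY26} showed that the discrete variant is governed
by the doubling dimension. Their main theorem achieves a target dimension independent of $n$, with a
guarantee that holds for all sets of centers at once. Its proof, the only one we know of, is
delicate, and our purpose is to give a simple one.

\subsection{Main results}\label{sec:results}

Throughout, $G\in\R^{t\times d}$ is a \emph{Gaussian JL map}, meaning that its entries are
independent $N(0,\frac1t)$ variables. In the following statement $z$ is constant, and $\tilde O$
hides a factor $\log\frac1\eps$.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}
Let $\alpha>2$. For suitable $t=\tilde O(\eps^{-2}(\ddim(Q)+\log k+\log\log\alpha))$, with
probability at least $2/3$,
\begin{enumerate}
\item $\opt(G(P),G(Q))\le(1+\eps)\opt(P,Q)$, and
\item every $C\subseteq Q$ with $|C|\le k$ satisfies
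  $\cost(G(P),G(C))\ge\min\{\alpha\opt(P,Q),\,(1-\eps)\cost(P,C)\}$.
\end{enumerate}
\end{theorem}

The second guarantee is called \emph{relaxed contraction} in~\cite{JKSSY26}. Together, the two
guarantees imply that a $\beta$-approximate solution of the projected instance lifts to a
$(1+O(\eps))\beta$-approximate solution of the original one, whenever $\beta<\alpha/(1+\eps)$.

Theorem~\ref{thm:main} contains the main theorem of~\cite{JKSSY26} in its formal version (Section~5
there), which assumes $\ddim(P\cup Q)\le D$ and has target dimension
\begin{equation}\label{eq:original}
  O\big(z^2\eps^{-2}(D\log(z/\eps)+z\log(z/\eps)+\log k+\log\log\alpha)\big).
\end{equation}
Our statement is slightly stronger in two respects. The dataset $P$ need not be doubling, and the
term $z\log(z/\eps)$ is replaced by $z$.

\paragraph{Multiplicative contraction.}
For $Q=P$, another result of~\cite{JKSSY26} removes the minimum from the second guarantee, at the
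price of a $\log\log n$ term in the dimension. For constant $z$, this follows from our argument in a
few more lines (Section~\ref{sec:multiplicative}). We do not reprove their results on arbitrary
partitions, or their lower bounds.

\subsection{Other related work}\label{sec:related}

The analysis of Gaussian maps on doubling sets goes back to Indyk and Naor~\cite{IN07}, who showed
that such maps preserve nearest neighbors. It has since been applied to facility
location~\cite{NSIZ21,HJKY25}, $k$-center~\cite{JKS24}, maximization problems~\cite{GJKSSSW25} and
min-sum clustering~\cite{DK26}. Our Lemma~\ref{lem:point} is a variant of the Indyk--Naor theorem,
and its proof is a compact form of their chaining argument. Related statements appear
in~\cite{VPL19} and in~\cite[Lemma~3.21]{HJKY25}. Approximation schemes for instances in which only
the candidate centers are doubling are given in~\cite{DHPSY26}.

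Sensitivities were introduced by Langberg and Schulman~\cite{LS10} and are a standard tool for
constructing coresets~\cite{FL11}. Our Lemma~\ref{lem:sensitivity} is the known bound on the total
sensitivity of clustering~\cite{LS10,VX12}, with its usual proof. Charikar and
Waingarten~\cite{CW22} were earlier in bringing sensitivities to dimension reduction. They use
sampled coresets to preserve the optimal value of continuous problems. Bounding the expected damage
from distorted distances, instead of excluding all distortion, is also a familiar
idea~\cite{MMR19,GJKSSSW25,JKSSY26}, and Lemma~\ref{lem:expansion} is a standard instance of it.

The step that we believe to be new is Lemma~\ref{lem:threshold}, which combines these ingredients
into a guarantee for all sets of centers. All the lemmas are proved below.

\subsection{Technical overview}\label{sec:overview}

We take $z=1$ and discuss the second guarantee, which is the difficult one.

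\paragraph{The original proof.}
The proof in~\cite{JKSSY26} compares $C$ with an optimal solution. It assigns to each optimal cluster
a critical scale and a buffer of nearby scales, and conditions on seven events. It then treats five
cases, according to whether $C$ has a center near each optimal center, and to where the center
serving $p$ \emph{after} the projection lies. Two of the cases rely on a main technical theorem
of~\cite{MMR19} for continuous clustering, applied to a symmetrized dataset.

\paragraph{One point and one radius.}
We never ask which center serves $p$ after the projection. Fix $p$ and a radius $r$. Except with a
small probability $\delta$, all the candidates outside the ball $B(p,r)$ stay at distance at least
$(1-\eps)r$ from $p$ after the projection. In this case, for every $C\subseteq Q$ simultaneously,
\[
  \dist(p,C)> r \quad\Longrightarrow\quad \dist(Gp,G(C))\ge(1-\eps)r .
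\]
Call $r$ \emph{bad} for $p$ if this event fails. Since $\dist(p,C)$ is the length of the interval of
radii $(0,\dist(p,C))$, the projection costs $p$ at most a factor $1-\eps$ and, additively, the
measure of its bad radii in this interval.

\paragraph{One threshold.}
The interval depends on $C$, and $C$ may depend on $G$. Sensitivities remove this dependence. There
are numbers $\sigma_p$ with sum $O(k)$ such that $p$ never pays more than a $\sigma_p$ fraction of
the cost of a solution. Hence, to certify that a solution of cost at least $M$ still costs nearly
$M$, we only need the radii in $(0,\sigma_pM)$. These intervals do not depend on $C$, and the
expected total measure of the bad radii in them is $O(\delta kM)$. For $\delta\ll\eps/k$ this is
negligible.

It remains to take a union bound over $O(\eps^{-1}\log\alpha)$ thresholds $M$ between $\opt(P,Q)$ and
about $2\alpha\opt(P,Q)$. The target dimension depends on $\delta$ through an additive term
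$\eps^{-2}\log\frac1\delta$, which accounts for both $\log k$ and $\log\log\alpha$.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm, $B(x,r)$ for the closed ball in $\R^d$, and $\log$ for
the logarithm to base~$2$. The dataset $P$ and its image $G(P)$ are finite multisets. A
\emph{solution} is a nonempty set $C\subseteq Q$ with $|C|\le k$. As in~\cite{JKSSY26}, the minimum
defining $\opt:=\opt(P,Q)$ is assumed to exist, which is automatic if $Q$ is finite or closed. We fix
an optimal solution $C^*$, and for each $p\in P$ a nearest center $c^*_p\in C^*$.

\subsection{Doubling dimension}

\begin{definition}[Doubling dimension~\cite{GKL03}]
A set $X\subseteq\R^d$ has $\ddim(X)\le D$ if, in the metric space $X$, each ball is contained in a
union of at most $2^D$ balls of half its radius.
\end{definition}

By iteration, a ball of radius $R$ in $X$ is covered by at most $2^{D\ell}$ balls of radius
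$R/2^\ell$.

\subsection{Dimension reduction}

The only property of $G$ that we use, besides linearity, is the standard chi-squared tail bound
(see~\cite{DG03}), in the following form.

\begin{lemma}\label{lem:tail}
For every $v\in\R^d$, $0<\eta\le\frac12$ and $m\ge1$,
\[
  \Pr\big(e^{-\eta m}\|v\|\le\|Gv\|\le e^{\eta m}\|v\|\big)\ \ge\ 1-2e^{-\eta^2tm/2}.
\]
\end{lemma}

\begin{proof}
Assume $\|v\|=1$. Then $t\|Gv\|^2$ is chi-squared with $t$ degrees of freedom, so
$\E e^{\theta t\|Gv\|^2/2}=(1-\theta)^{-t/2}$ for $\theta<1$. Markov's inequality with
$\theta=1-e^{-u}$ bounds $\Pr(\|Gv\|^2\ge e^u)$ for $u>0$, and $\Pr(\|Gv\|^2\le e^u)$ for $u<0$, by
$e^{-th(u)/2}$, where $h(u):=e^u-1-u$. The function $h$ is convex, $h(0)=0$, and
$h(u)\ge u^2/2+u^3/6\ge u^2/4$ for $|u|\le1$. Hence $h(\pm2\eta m)\ge m\,h(\pm2\eta)\ge m\eta^2$.
\end{proof}

\section{The upper bound: Relaxed contraction}\label{sec:main}

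Here is the formal version of Theorem~\ref{thm:informal}. Taking $X=P\cup Q$ gives the theorem
of~\cite{JKSSY26} with the bound~\eqref{eq:original}, and taking $X=Q$ gives
Theorem~\ref{thm:informal}.

\begin{theorem}\label{thm:main}
There is a universal constant $A$ for which the following holds. Let $0<\eps<\frac12$, $z\ge1$,
$\alpha>2$, $D\ge1$ and $k\in\N$. Let $P\subset\R^d$ be finite, let $Q\subseteq X\subseteq\R^d$ with
$\ddim(X)\le D$, and let $G\in\R^{t\times d}$ be a Gaussian JL map with
\[
  t\ \ge\ Az^2\eps^{-2}\big(D\log(z/\eps)+z+\log k+\log\log\alpha\big).
\]
Then with probability at least $2/3$,
\begin{enumerate}
\item $\opt(G(P),G(Q))\le(1+\eps)\opt(P,Q)$, and
\item every solution $C\subseteq Q$ satisfies
\[
  \cost(G(P),G(C))\ \ge\ \min\{\alpha\opt(P,Q),\ (1-\eps)\cost(P,C)\}.
\]
\end{enumerate}
\end{theorem}

Set $\gamma:=\eps/3$ and $\eta:=\gamma/(5z)$, so that $\gamma<\frac16$ and $\eta<\frac1{16}$. In the
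lemmas of this section, $\delta\in(0,\frac14]$ is any number such that
\begin{equation}\label{eq:t}
  e^{-\eta^2t/2}\le\eta^{6D}\cdot\delta/8 .
\end{equation}
This condition is met once $t$ exceeds a large constant times
$z^2\eps^{-2}(D\log(z/\eps)+\log(1/\delta))$.

The theorem follows from two lemmas, proved in Sections~\ref{sec:threshold}
and~\ref{sec:expansion}. The first is the core of the argument.

\begin{lemma}[One threshold]\label{lem:threshold}
Fix $M>0$. With probability at least $1-3^zk\delta/\gamma$, every solution $C$ with $\cost(P,C)\ge M$
satisfies $\cost(G(P),G(C))\ge(1-\gamma)^2M$.
\end{lemma}

\begin{lemma}[One solution]\label{lem:expansion}
With probability at least $1-4\delta/\gamma$, we have $\cost(G(P),G(C^*))\le(1+2\gamma)\opt$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\opt=0$, then both claims are trivial. Otherwise, let $J:=\lceil\log_{1+\gamma}(2\alpha)\rceil$,
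and put
\[
  M_j:=(1+\gamma)^j\opt\quad(0\le j\le J),
  \qquad\qquad
  \delta:=\frac{\gamma}{6\cdot3^zk\,(J+1)} .
\]
Since $\log(1/\delta)=O(z+\log k+\log(1/\eps)+\log\log\alpha)$, condition~\eqref{eq:t} holds when $A$
is large enough. Lemma~\ref{lem:expansion} gives the first claim, except with probability
$4\delta/\gamma\le\frac16$. Except with probability another $\frac16$, the conclusion of
Lemma~\ref{lem:threshold} holds for all of $M_0,\dots,M_J$.

Given a solution $C$, let $j\le J$ be the largest index with $M_j\le\cost(P,C)$, which exists because
$M_0=\opt$. Then $\cost(G(P),G(C))\ge(1-\gamma)^2M_j$. If $j=J$, this is at least
$(1-\gamma)^2\cdot2\alpha\opt\ge\alpha\opt$. If $j<J$, then $M_j\ge\cost(P,C)/(1+\gamma)$, so it is at
least $(1-\gamma)^3\cost(P,C)\ge(1-\eps)\cost(P,C)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:threshold}}\label{sec:threshold}

We need the two ingredients described in Section~\ref{sec:overview}. The first is proved in
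Section~\ref{sec:point}.

\begin{lemma}[One point and one radius; cf.~\cite{IN07}]\label{lem:point}
Fix $p\in\R^d$ and $r>0$. With probability at least $1-\delta$, every $q\in Q$ with $\|p-q\|\ge r$
satisfies $\|Gp-Gq\|\ge(1-5\eta)r$.
\end{lemma}

\begin{lemma}[Total sensitivity~\cite{LS10,VX12}]\label{lem:sensitivity}
There are numbers $\sigma_p>0$ with $\sum_{p\in P}\sigma_p\le3^zk$, such that
$\dist(p,C)^z\le\sigma_p\cost(P,C)$ for every $p\in P$ and every solution $C$.
\end{lemma}

\begin{proof}
Let $S_p:=\{p'\in P: c^*_{p'}=c^*_p\}$ be the optimal cluster of $p$. For $p'\in S_p$, the triangle
inequality and convexity give
\[
  \dist(p,C)^z\le3^{z-1}\big(\|p-c_p^*\|^z+\|p'-c^*_{p'}\|^z+\dist(p',C)^z\big).
\]
Averaging over $p'\in S_p$ and using $\opt\le\cost(P,C)$, we get $\dist(p,C)^z\le\sigma_p\cost(P,C)$
for
\[
  \sigma_p:=3^{z-1}\Big(\frac{\|p-c_p^*\|^z}{\opt}+\frac2{|S_p|}\Big),
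\]
where $0/0$ is read as $0$. These numbers sum to at most $3^{z-1}(1+2k)\le3^zk$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
Call $s\in(0,\sigma_pM)$ \emph{bad} for $p\in P$ if there is $q\in Q$ with
\[
  \|p-q\|^z>s\qquad\text{and}\qquad\|Gp-Gq\|^z<(1-\gamma)s .
\]
Let $b_p$ be the Lebesgue measure of the set of values that are bad for $p$. Since
$(1-5\eta)^z\ge1-\gamma$, Lemma~\ref{lem:point} with $r=s^{1/z}$ shows that each fixed $s$ is bad with
probability at most $\delta$. The set of pairs $(G,s)$ for which $s$ is bad is open, so Fubini's
theorem applies and gives $\E b_p\le\delta\sigma_pM$. By Markov's inequality, with probability at
least $1-3^zk\delta/\gamma$,
\begin{equation}\label{eq:bad}
  \sum_{p\in P}b_p\le\gamma M .
\end{equation}

Assume~\eqref{eq:bad}, and let $C$ be any solution with $\cost(P,C)\ge M$. Divide $M$ among the
points in proportion to their costs,
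\[
  w_p:=M\cdot\frac{\dist(p,C)^z}{\cost(P,C)},
  \qquad\text{so that}\qquad
  w_p\le\dist(p,C)^z\quad\text{and}\quad w_p\le\sigma_pM .
\]
Suppose that $s\in(0,w_p)$ is not bad for $p$. Every $c\in C$ has $\|p-c\|^z>s$, and hence
$\|Gp-Gc\|^z\ge(1-\gamma)s$. In other words, $s\le\dist(Gp,G(C))^z/(1-\gamma)$. The set of such $s$
has measure at least $w_p-b_p$, and therefore
\[
  \dist(Gp,G(C))^z\ \ge\ (1-\gamma)(w_p-b_p).
\]
Summing over $p\in P$, and using $\sum_pw_p=M$ and~\eqref{eq:bad}, we obtain
$\cost(G(P),G(C))\ge(1-\gamma)^2M$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:point}}\label{sec:point}

We use one sequence of covers, which grow both wider and finer, and we allow distortion $e^{\eta m}$
on the $m$-th cover. This treats near and far candidates together.

\begin{proof}[Proof of Lemma~\ref{lem:point}]
By translation and scaling, assume $p=0$ and $r=1$. For an integer $m\ge1$, the set $X\cap B(0,2^m)$
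is empty or lies in a ball of $X$ of radius $2^{m+1}$. Halving this radius
$\lceil2m+1+\log\frac1\eta\rceil\le2m\log\frac1\eta$ times yields a set $N_m$ of at most
$\eta^{-2Dm}$ points, such that each point of $X\cap B(0,2^m)$ is within distance $\eta2^{-m}$ of
$N_m$. Let
\[
  V_m:=N_m\cup\{y-x:\ x\in N_m,\ y\in N_{m+1}\},
  \qquad\text{so that}\qquad |V_m|\le2\eta^{-6Dm}.
\]
By Lemma~\ref{lem:tail}, condition~\eqref{eq:t} and a union bound, except with probability
$\sum_{m\ge1}4(\delta/8)^m\le\delta$,
\begin{equation}\label{eq:nets}
  \forall m\ge1,\ \forall v\in V_m,\qquad e^{-\eta m}\|v\|\le\|Gv\|\le e^{\eta m}\|v\|.
\end{equation}

Assume~\eqref{eq:nets}, and let $q\in Q$ satisfy $2^{j-1}\le\|q\|<2^j$ for some integer $j\ge1$. For
each $m\ge j$, choose $q_m\in N_m$ with $\|q-q_m\|\le\eta2^{-m}$. Then
$\|q_j\|\ge(1-\eta)2^{j-1}$ and $\|q_{m+1}-q_m\|\le2\eta2^{-m}$. Since $q_m\to q$ and
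$e^\eta\le\frac65$,
\begin{align*}
  \|Gq\|
  &\ge\|Gq_j\|-\sum_{m\ge j}\|G(q_{m+1}-q_m)\|\\
  &\ge(1-\eta)\,e^{-\eta j}\,2^{j-1}-2\eta\sum_{m\ge1}(e^\eta/2)^m
     &&\text{by~\eqref{eq:nets}}\\
  &\ge(1-\eta)e^{-\eta}-3\eta\ \ge\ 1-5\eta. &&\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Lemma~\ref{lem:expansion}}\label{sec:expansion}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
Let $v$ be a unit vector. Since $e^{\eta z}\le1+\gamma$, Lemma~\ref{lem:tail} and~\eqref{eq:t} give
$\Pr(\|Gv\|^z>(1+\gamma)^m)\le\delta^m$ for every integer $m\ge1$. Hence
\[
  \E\max\{0,\|Gv\|^z-(1+\gamma)\}\le\sum_{m\ge1}(1+\gamma)^{m+1}\delta^m
  \le\sum_{m\ge1}(2\delta)^m\le4\delta .
\]
By homogeneity, the random variable
\[
  Z:=\sum_{p\in P}\max\big\{0,\ \|G(p-c^*_p)\|^z-(1+\gamma)\|p-c_p^*\|^z\big\}
\]
has $\E Z\le4\delta\opt$. By Markov's inequality, $Z\le\gamma\opt$ with probability at least
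$1-4\delta/\gamma$, and then $\cost(G(P),G(C^*))\le(1+\gamma)\opt+Z\le(1+2\gamma)\opt$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Multiplicative contraction}\label{sec:multiplicative}

The parameter $\alpha$ served only to limit the number of thresholds. When $Q=P$, few thresholds
suffice for all solutions. For constant $z$, this recovers the $\log\log n$ bound of~\cite{JKSSY26}
for all sets of centers.

\begin{corollary}\label{cor:multiplicative}
In Theorem~\ref{thm:main}, suppose that $Q=P$ has $n\ge2$ points, and replace $\log\log\alpha$ by
$\log\log n$ in the bound on $t$. Then with probability at least $2/3$, the first guarantee holds and
every solution $C$ satisfies $\cost(G(P),G(C))\ge(1-\eps)\cost(P,C)$.
\end{corollary}

\begin{proof}
Let $\rho:=\opt^{1/z}$, so every point of $P$ is within distance $\rho$ of $C^*$. Consider a solution
$C$ of positive cost, and let $\Delta:=\max_{p\in P}\dist(p,C)$. Then
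$\Delta^z\le\cost(P,C)\le n\Delta^z$. If $\Delta\le4\rho$, the cost lies in $[\rho^z,n4^z\rho^z]$.
Suppose instead that $\Delta>4\rho$. As $\Delta$ is a distance between two points of $P$, it differs
by at most $2\rho$ from a distance $b$ between two points of $C^*$. Thus $b/2\le\Delta\le2b$, and the
cost lies in $[(b/2)^z,n4^z(b/2)^z]$.

All positive costs therefore lie in at most $k^2$ fixed intervals of the form $[a,n4^za]$ with $a>0$.
Placing a geometric progression of ratio $1+\gamma$ in each interval gives at most
$K=O(k^2\gamma^{-1}(z+\log n))$ thresholds, where we take $K\ge2$. For each solution $C$ of positive
cost, one of these thresholds $M$ satisfies $M\le\cost(P,C)\le(1+\gamma)M$. Apply
Lemma~\ref{lem:expansion}, and Lemma~\ref{lem:threshold} at every threshold, with
$\delta:=\gamma/(6\cdot3^zkK)$. Condition~\eqref{eq:t} holds when $A$ is large enough, and the total
failure probability is at most $\frac13$. When no failure occurs, the first guarantee holds and
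$\cost(G(P),G(C))\ge(1-\gamma)^3\cost(P,C)\ge(1-\eps)\cost(P,C)$ for every solution $C$.
\end{proof}

\end{document}
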